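\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Global solutions with sub-quadratic growth]{Global solutions of Allen-Cahn type equations with sub-quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the truncated double-well potential $W$ we prove, in every dimension, that a global solution of
$$\triangle u=W'(u)$$
with subquadratic growth either takes values in $[-1,1]$ or is one-dimensional. This removes both the minimality and the restriction on the dimension from the unbounded case of a theorem of Savin and Zhang \cite{SZ}. We also prove their theorem for the potentials $(1+t^2)^{-\gamma/2}$ in the whole range $\gamma\ge2$ that they predicted, and we show that the quadratic threshold for minimizers is optimal exactly when $n\ge3$.
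\end{abstract}

\maketitle

\section{Introduction}

Equilibrium states of phase field models are critical points of the energy
\begin{equation}\label{J}
J(u,\Omega):=\int_\Omega \frac{|\nabla u|^2}{2}+W(u)\,dx,
\end{equation}
that is, solutions of
\begin{equation}\label{AC}
\triangle u=W'(u).
\end{equation}
We call $u\in C^2(\R^n)$ a global solution if it solves \eqref{AC}, and a global minimizer if no compactly supported perturbation lowers its energy. It is one-dimensional if it depends only on $x\cdot\nu$ for some unit vector $\nu$.

For the Allen-Cahn potential $(1-t^2)^2$, the interfaces of minimizers resemble minimal surfaces at large scales \cite{MM}. In agreement with this picture, Savin \cite{S} proved that global minimizers with $|u|\le1$ are one-dimensional for $n\le7$, and Liu, Wang and Wei \cite{LWW} found counterexamples for $n\ge8$.

Unbounded solutions appear when the potential is switched off beyond the wells,
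\begin{equation}\label{Wtr}
W(t)=\big((1-t^2)^+\big)^2 .
\end{equation}
For instance, each $a>0$ gives an increasing solution $U_a$ of one variable with slope $a$ at infinity. Savin and Zhang obtained the following Liouville theorem in this setting.

\begin{thm}[\cite{SZ}]\label{SZthm}
For the potential \eqref{Wtr} and $n\le7$, every global minimizer with $u=o(|x|^2)$ at infinity is one-dimensional.
\end{thm}

Their proof has two parts, and both use minimality. Minimizers that are unbounded above and below are classified in all dimensions, by a blow-down argument and an improvement of flatness. Minimizers that are unbounded on one side only are excluded for $n\le7$, through the Dirichlet-perimeter functional of \cite{ACKS}.

We show that the rigidity of unbounded solutions follows from the equation alone, in every dimension. The growth needs to be controlled only from one side, and only along a sequence of radii:
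\begin{equation}\label{gr}
\liminf_{R\to\infty}\ R^{-2}\sup_{B_R}u=0 .
\end{equation}

\begin{thm}\label{Main}
Let $n\ge1$, let $W$ be given by \eqref{Wtr}, and let $u$ be a nonconstant global solution that satisfies \eqref{gr}. Then either $|u|\le1$ in $\R^n$, or
$$u(x)=U_a(x\cdot\nu+t_0)\qquad\mbox{for some } a>0,\quad |\nu|=1,\quad t_0\in\R .$$
\end{thm}

Thus every symmetry theorem for solutions with values in $[-1,1]$ holds automatically in the class \eqref{gr}. From \cite{S} we recover Theorem \ref{SZthm} under the weaker condition \eqref{gr}, as well as the result of \cite{SZ} on monotone solutions with a graphical zero set. For $n\ge8$ we learn that all counterexamples to Theorem \ref{SZthm} are bounded.

The same reduction applies to recent work on stable and monotone bounded solutions. Their one-dimensional symmetry is obtained in the preprints \cite{CFFFS,LLW} for $n=3$ and $n=4$ respectively, and is announced in \cite{O} for $n\le7$ and $n\le8$ respectively. Our proofs do not use these preprints.

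Savin and Zhang also proposed to study the potentials with power tails
\begin{equation}\label{Wg}
W_\gamma(t)=(1+t^2)^{-\gamma/2},
\end{equation}
and suggested on heuristic grounds that Theorem \ref{SZthm} could hold for them when $\gamma\ge2$. The wells are now at infinity, so there is no bounded case to which the problem could be reduced. We confirm the prediction, including the endpoint $\gamma=2$.

\begin{thm}\label{Main2}
Let $W=W_\gamma$ with $\gamma\ge2$, and let $n\le7$. Every global minimizer that satisfies \eqref{gr} is one-dimensional.
\end{thm}

Our last result concerns the role of quadratic growth. We say that $u$ has \emph{polynomial growth} if $\liminf_{R\to\infty}R^{-m}\sup_{B_R}u<\infty$ for some $m$.

\begin{thm}\label{Main3}
Let $W$ be given by \eqref{Wtr}.

a) If $n=2$, every global minimizer with polynomial growth is one-dimensional.

b) If $n\ge3$, then for each $\lambda>0$ there is a global minimizer $u$ such that $u-\lambda(x_1^2+x_2^2-2x_3^2)$ is bounded.
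\end{thm}

Part a) rules out the planar minimizers of quadratic growth whose possible existence was raised in \cite{SZ}. By part b), when $n\ge3$ the condition $u=o(|x|^2)$ cannot be relaxed to $\limsup |u|/|x|^2\le\eps$ for any $\eps>0$. For general solutions, quadratic growth is already the threshold in the plane, see Remark \ref{plane}.

We comment on the proofs. The basic estimate says that a solution in $B_R$ differs from its harmonic replacement by at most $C(R+\osc u)^{1-\theta}$, for some $\theta>0$. We obtain it from the maximum principle, after composing $u$ with the inverse of a one-dimensional profile whose slope varies from point to point. Summing the estimate over scales shows that a solution satisfying \eqref{gr} has a slope $\xi$ at infinity, attained uniformly with respect to the base point. If $\xi\ne0$, the sliding method gives the symmetry. If $\xi=0$, then $u$ satisfies Modica's inequality $|\nabla u|^2\le2W(u)$, which for \eqref{Wtr} prevents $u$ from crossing the levels $\pm1$. For $W_\gamma$ the same inequality replaces the density estimates, and also the boundary condition in the linearized problem.

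Several tools are borrowed. The profiles are perturbed as in the barriers of \cite{S,SZ}, and critical points of test functions are removed by a device of Imbert and Silvestre \cite{IS}. The summation over scales is modeled on large-scale regularity in homogenization \cite{AL,ArS}. The gradient bound is proved by the method of \cite{M,CGS}, and the sliding argument follows \cite{BHM}. The change of unknown and the linearized operator of Section 4 are analogous to those used by De Silva and Savin \cite{DS1,DS2} for the Alt-Phillips functional. The selection of scales in that section is in the spirit of \cite{Si,Se}.

Related results are known for other equations. For periodic $W$, Wang and Wei \cite{WW} proved the symmetry of solutions at bounded distance from a nonzero linear function, and constructed planar solutions with polynomial growth. Wang \cite{W} used harmonic approximation to classify solutions with linear growth of a phase separation system.

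Section 2 contains the general form of Theorem \ref{Main} and two auxiliary lemmas. That general statement is proved in Section 3. Section 4 deals with the potentials $W_\gamma$, and Section 5 with minimizers of polynomial growth.

\section{Preliminaries}

From now on $W\in C^1(\R)$ is a potential with these two properties:

a) $0\le W(t)\le C(1+|t|)^{-\gamma}$ for some $\gamma>0$,

b) $W'$ is Lipschitz and integrable on $\R$.

\noindent The class contains \eqref{Wtr}, the truncated potentials of \cite[Section 2]{SZ}, and $W_\gamma$ for all $\gamma>0$. It is invariant under $t\mapsto-t$. Since $W'$ is bounded, a solution $u$ in $B_R$ and the harmonic function $h$ with the same boundary values satisfy
\begin{equation}\label{triv}
|u-h|\le CR^2\quad\mbox{in } B_R .
\end{equation}

We prove the following dichotomy.

\begin{thm}\label{GM}
Let $u$ be a global solution in $\R^n$ that satisfies \eqref{gr}. Then either $u=U_a(x\cdot\nu+t_0)$ for some $a>0$, $|\nu|=1$, $t_0\in\R$, or
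\begin{equation}\label{Mod}
|\nabla u|^2\le2W(u)\quad\mbox{in }\R^n .
\end{equation}
\end{thm}

Theorem \ref{Main} is a special case. Indeed, if $W$ vanishes outside $(-1,1)$, then \eqref{Mod} shows that $(|u|-1)^+$ has zero gradient. So either $|u|\le1$ or $u$ is constant.

\medskip
{\bf One-dimensional solutions.}

For $a\ge0$ we define $U_a$ by
$$U_a'=\sqrt{a^2+2W(U_a)},\qquad U_a(0)=0 .$$
Suppose that $U''=W'(U)$ and $U(t)/t\to a>0$ as $t\to\infty$. The quantity $(U')^2-2W(U)$ is constant, and it equals $a^2$ because $W$ vanishes at infinity. Hence $U$ is a translate of $U_a$.

\medskip
{\bf Approximation by entire harmonic functions.}

\begin{lem}\label{glue}
Let $\beta>0$ be a non-integer and $f\in C(\R^n)$. Suppose that for each $r\ge1$ there is a harmonic function $h_r$ in $B_r$ with $|f-h_r|\le Kr^\beta$ in $B_r$. Then there is a harmonic function $H$ in $\R^n$ such that
$$|f-H|\le C(n,\beta)\,Kr^\beta\quad\mbox{in }B_r,\quad\mbox{for all }r\ge1 .$$
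\end{lem}

\begin{proof}
Let $m$ be the integer part of $\beta$, $r_i=2^i$, and $g_i=h_{r_{i+1}}-h_{r_i}$. The Taylor polynomial $p_i$ of degree $m$ of $g_i$ at $0$ is harmonic. Since $|g_i|\le CKr_i^\beta$ in $B_{r_i}$, interior estimates give
$$|p_i|\le CKr_i^\beta\Big(1+\frac{|x|}{r_i}\Big)^m\ \mbox{ in }\R^n,\qquad |g_i-p_i|\le CKr_i^\beta\Big(\frac{|x|}{r_i}\Big)^{m+1}\ \mbox{ in }B_{r_i}.$$
In $B_{r_j}$ define
$$H:=h_{r_j}-\sum_{0\le i<j}p_i+\sum_{i\ge j}(g_i-p_i).$$
As $m<\beta<m+1$, the series converges uniformly and both sums are bounded by $CKr_j^\beta$ in $B_{r_j}$. The definitions for different $j$ agree, and the lemma follows.
\end{proof}

{\bf The sliding method.}

\begin{lem}\label{slide}
Let $f\in C^2(\R^n)$ satisfy $|\nabla f|\le L$ and $\triangle f=G(f,\nabla f)$, with $G$ Lipschitz in $\R\times\overline B_L$. Suppose that for each unit vector $e$ with $e\cdot e_n>0$,
$$m(t):=\inf_{x\in\R^n}\big(f(x+te)-f(x)\big)>0\quad\mbox{for all large }t .$$
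Then $f$ depends only on $x_n$.
\end{lem}

\begin{proof}
Suppose that $m(t)=0$ for some $t>0$. Then $D=f(\cdot+te)-f$ is nonnegative and $|\triangle D|\le C(D+|\nabla D|)$. For each integer $j\ge1$ the Harnack inequality gives
$$0\le f(x+jte)-f(x)=\sum_{i=0}^{j-1}D(x+ite)\le C_jD(x),$$
with $C_j$ independent of $x$. Thus $m(jt)=0$ for all $j$, against the hypothesis. Since $m$ is continuous, it is positive in $(0,\infty)$. Hence $\p_ef\ge0$ whenever $e\cdot e_n>0$, and by continuity $\p_ef=0$ when $e\perp e_n$.
\end{proof}

\section{Solutions with sub-quadratic growth}

The proof of Theorem \ref{GM} rests on an improvement of \eqref{triv}.

\begin{prop}[Harmonic approximation]\label{HA}
There are $\theta\in(0,1)$ and $C$, depending only on $n$ and $W$, with the following property. If $R\ge1$, $u\in C^2(B_R)\cap C(\overline B_R)$ solves \eqref{AC}, and $h$ is the harmonic function equal to $u$ on $\p B_R$, then
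$$|u-h|\le C\Big(R+\osc_{\p B_R}u\Big)^{1-\theta}\quad\mbox{in }B_R .$$
\end{prop}

We derive its consequences first and prove it at the end of the section.

\subsection{Behavior at infinity}

\begin{prop}\label{AS}
A global solution $u$ with polynomial growth satisfies one of the following.

i) $u=p+O(|x|^{d-\sigma})$ at infinity, where $\sigma\in(0,1)$ and $p\not\equiv0$ is a homogeneous harmonic polynomial of degree $d\ge2$.

ii) There are $\xi\in\R^n$ and $C$ such that
\begin{equation}\label{unif}
|u(x)-u(y)-\xi\cdot(x-y)|\le C(1+|x-y|)^{1-\theta}\qquad\forall\,x,y\in\R^n .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{triv} and Lemma \ref{glue}, $u=H_0+O(|x|^{5/2})$ with $H_0$ harmonic in $\R^n$. Then $H_0\le CR_k^m$ in $B_{R_k}$, for some $m\ge3$ and some $R_k\to\infty$. The Harnack inequality gives $|H_0|\le CR_k^m$ in $B_{R_k/2}$, so $H_0$ is a polynomial. Therefore
$$\alpha:=\inf\{\beta\ge1:\ u=O(|x|^\beta)\mbox{ at infinity}\}$$
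is finite. Fix a non-integer $\beta\in((1-\theta)\alpha,\alpha)$. Proposition \ref{HA} and Lemma \ref{glue} yield
$$u=H_1+O(|x|^\beta),$$
where $H_1$ is harmonic, hence a polynomial of degree at most $\alpha$. If $\alpha>1$, the definition of $\alpha$ forces $\deg H_1=\alpha$, and i) holds.

If $\alpha=1$, then $u=\xi\cdot x+o(|x|)$ for some $\xi$. For fixed $y$ the number
$$K:=1+\sup_{r\ge1}\ r^{-1}\osc_{B_r(y)}u$$
is finite. Apply Proposition \ref{HA} and Lemma \ref{glue} in the balls centered at $y$. We get an entire harmonic function $H$ with
$$|u-H|\le C(Kr)^{1-\theta}\quad\mbox{in }B_r(y),\quad r\ge1 .$$
By Liouville's theorem $H-\xi\cdot x$ is constant. It follows that $K\le1+2|\xi|+CK^{1-\theta}$. So $K$ is bounded independently of $y$, and the last display gives \eqref{unif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GM}]
The polynomial $p$ in i) takes positive values, so \eqref{gr} excludes i). Thus \eqref{unif} holds. Since $\triangle u$ is bounded, interior estimates in unit balls show that $\nabla u$ is bounded.

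\smallskip
{\it Case 1: $\xi\ne0$.} We may assume $\xi=ae_n$ with $a>0$. By \eqref{unif}, Lemma \ref{slide} applies and $u=U(x_n)$, with $U(t)/t\to a$. Hence $U$ is a translate of $U_a$.

\smallskip
{\it Case 2: $\xi=0$.} Suppose that
$$a^2:=\sup_{\R^n}\big(|\nabla u|^2-2W(u)\big)>0,\qquad a>0,$$
and let $x_k$ be a maximizing sequence. Along a subsequence, $W(u(x_k)+\cdot)$ converges in $C^1_{loc}$ to a function $V\ge0$ with $V'$ Lipschitz. By Schauder estimates we may also assume that $u(x_k+\cdot)-u(x_k)$ converges in $C^2_{loc}$ to a solution of $\triangle v=V'(v)$. From \eqref{unif},
\begin{equation}\label{subl}
|v(x)|\le C(1+|x|)^{1-\theta}.
\end{equation}
The function $P=|\nabla v|^2-2V(v)$ attains its maximum $a^2$ at $0$, and it belongs to $W^{2,q}_{loc}$ for all $q<\infty$. Where $\nabla v\ne0$, set $\nu=\nabla v/|\nabla v|$. Almost everywhere in this set,
$$\triangle P=2|D^2v|^2-2V'(v)^2\ge4V'(v)\big(v_{\nu\nu}-V'(v)\big)=\frac{2V'(v)}{|\nabla v|^2}\,\nabla v\cdot\nabla P .$$
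On $\{P=a^2\}$ we have $|\nabla v|\ge a$, because $V\ge0$. By the strong maximum principle this closed set is open, so $|\nabla v|\ge a$ in $\R^n$. Following the integral curve of $\nu$ from the origin we find $\sup_{B_r}v\ge ar$ for all $r$. This contradicts \eqref{subl}, and \eqref{Mod} is proved.
\end{proof}

\subsection{Harmonic approximation}

After rescaling, the potential stays bounded and its integral becomes small. The next lemma shows that solutions are then almost superharmonic in the viscosity sense. Derivatives of the test function are measured in the operator norm.

\begin{lem}\label{visc}
Let $F\in C^1(\R)$ satisfy
$$0\le F\le\Lambda,\qquad\int_\R|F'|\,dt\le\Lambda,\qquad\int_{-1}^1F\,dt\le\eps$$
for some $\eps>0$, and let $v\in C^2(B_1)$ solve $\triangle v=F'(v)$. Assume that $\varphi\in C^3(B_1)$ satisfies
$$\varphi\le v,\qquad\varphi(0)=v(0)=0,\qquad|D^j\varphi|\le1\quad\mbox{for }j=1,2,3 .$$
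Then $\triangle\varphi(0)\le C(n,\Lambda)\,\eps^{1/20}$.
\end{lem}

\begin{proof}
We may assume that $\eps$ is small. Put $\eta=\eps^{1/20}$ and $\delta=\eta^2/3$, so that $\eps=(3\delta)^{10}$. Suppose, for a contradiction, that $\triangle\varphi(0)\ge4n\eta$.

\smallskip
{\it Step 1: a test function without critical points.} The matrix $A=D^2\varphi(0)-2\eta I$ has trace at least $2n\eta$. After a rotation it is diagonal with $A_{11}>0$. Let $y_*=-\p_1\varphi(0)/A_{11}$, $\Sigma=\{y_1=y_*\}$, and
$$Q(y):=\nabla\varphi(0)\cdot y+\tfrac12\,y^TAy+\delta\big(|y_1-y_*|-|y_*|\big).$$
Then $Q(0)=0$, and by Taylor's formula
\begin{equation}\label{room}
\varphi-Q\ge\eta^3-\tfrac16\eta^3-\delta\eta=\tfrac12\eta^3\quad\mbox{on }\p B_\eta .
\end{equation}
In $B_\eta\setminus\Sigma$ we have $|\p_1Q|=A_{11}|y_1-y_*|+\delta$, and so
$$\delta\le|\nabla Q|\le2,\qquad\triangle Q\ge2n\eta .$$
The function $b:=|\nabla Q|^{-2}$ is continuous across $\Sigma$ and smooth up to $\Sigma$ from each side, with
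$$b\le\delta^{-2},\qquad|\nabla b|\le C\delta^{-3},\qquad|D^2b|\le C\delta^{-4}.$$

\smallskip
{\it Step 2: a change of unknown.} For $t\ge-1$ and $b>0$ define
$$T(t):=\delta^{-7}\int_{-1}^t\big(F+\eps|F'|\big)\,d\tau,$$
$$g(t,b):=\big(1+2bF(t)+2T(t)\big)^{-1/2},\qquad\Psi(t,b):=\int_0^tg(\tau,b)\,d\tau .$$
The function $\Psi$ is of class $C^2$, $\Psi_t=g\in(0,1]$, and
$$\Psi_{tt}=-(bF'+T')g^3,\qquad\Psi_{tb}=-Fg^3 .$$
For $|t|\le1$ and $b\le\delta^{-2}$ we have $0\le T\le C\delta^3$ and $1-g\le bF+T$. Hence, in this range,
\begin{equation}\label{Psi}
|\Psi-t|\le C\eta^6,\qquad|\Psi_b|\le\eps,\qquad|\Psi_{bb}|\le3\Lambda\eps .
\end{equation}
In $\overline B_\eta$, where $v\ge\varphi\ge-\eta$, consider
$$Z(y):=\Psi\big(v(y),b(y)\big)-Q(y).$$
We have $Z(0)=0$. Since $\Psi$ increases in $t$, \eqref{room} and \eqref{Psi} show that $Z>0$ on $\p B_\eta$ and on $\{v\ge1\}$. So $Z$ attains its minimum at an interior point $y_0$ with $|v(y_0)|<1$. Moreover $y_0\notin\Sigma$. Otherwise the right derivative $\p_1Z$ at $y_0$ minus the left one would be at most $-2\delta+C\eps\delta^{-3}<0$, which cannot happen at a minimum.

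\smallskip
{\it Step 3: the minimum point.} At $y_0$ the condition $\nabla Z=0$ reads
$$p:=g\nabla v=\nabla Q-\Psi_b\nabla b .$$
Thus $|p-\nabla Q|\le C\eps\delta^{-3}$, which gives
$$\delta/2\le|p|\le3,\qquad\big|1-b|p|^2\big|\le C\eps\delta^{-4}.$$
Using the equation for $v$ we compute at $y_0$
\begin{align*}
0\le\triangle Z={}&g\Big[\big(1-b|p|^2\big)F'-T'|p|^2-2gF\,p\cdot\nabla b\Big]\\
&+\Psi_b\triangle b+\Psi_{bb}|\nabla b|^2-\triangle Q .
\end{align*}
The bracket is at most
$$\big(C\delta^{-4}-\tfrac14\delta^{-5}\big)\big(F+\eps|F'|\big)\le0 .$$
Therefore $2n\eta\le\triangle Q\le C\eps\delta^{-6}\le C\eta^8$, which is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{HA}]
We may assume that $\gamma<1$ in hypothesis a). Let
$$N:=R+\osc_{\p B_R}u,\qquad K:=K_0N^{1-\gamma/20},$$
where $K_0$ is a large constant to be chosen in terms of $n$ and $W$. If $K>N$, then $R\le N\le C(K_0)$ and \eqref{triv} suffices. Assume $K\le N$, and set
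$$\psi:=K\log D,\qquad D(x):=1+R^2-|x|^2 .$$

{\it Claim:} $u\ge h-\psi$ in $B_R$.

\smallskip
If not, $u-h+\psi$ has a negative minimum at some $x_0\in B_R$. Let $r=R-|x_0|$. At $x_0$ we have $D\le2R(1+r)$, and
$$\|W'\|_{L^\infty}\ge\triangle u\ge-\triangle\psi=K\,\frac{2nD+4|x_0|^2}{D^2}\ge\frac{2KR^2}{D^2}\ge\frac{K}{2(1+r)^2}.$$
If $K_0>8\|W'\|_{L^\infty}$ this forces $r\ge1$, and then $-\triangle\psi(x_0)\ge K/(8r^2)$.

In $B_{r/2}(x_0)$ we have $D\ge Rr/2$. Together with $K\le N$ and the interior estimates for $h$, this shows that the derivatives of $h-\psi$ of order $j=1,2,3$ are bounded there by $C_1Nr^{-j}$, with $C_1=C_1(n)\ge1$. For $y\in B_1$ define
$$v(y):=\frac{u(x_0+\frac r2y)-u(x_0)}{C_1N},\qquad\varphi(y):=\frac{(h-\psi)(x_0+\frac r2y)-(h-\psi)(x_0)}{C_1N}.$$
These functions are as in Lemma \ref{visc}, with
$$F(t)=\Big(\frac{r}{2C_1N}\Big)^2\,W\big(u(x_0)+C_1Nt\big).$$
Since $r\le N$, we have $F\le\sup W$ and $\int|F'|\le\int|W'|$. The integral of $W$ over any interval of length $L$ is at most $CL^{1-\gamma}$, hence $\int_{-1}^1F\le CN^{-\gamma}$. The lemma gives
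$$\frac{K_0}{32\,C_1}\,N^{-\gamma/20}\le\triangle\varphi(0)\le CN^{-\gamma/20},$$
with $C$ independent of $K_0$. For $K_0$ large this is impossible, and the claim follows.

The same argument applies to $-u$. Hence $|u-h|\le K\log(1+N^2)\le CN^{1-\theta}$ with $\theta=\gamma/21$.
\end{proof}

\section{Potentials with power tails}

This section contains the proof of Theorem \ref{Main2}. Let $W=W_\gamma$, and let $u$ be a global minimizer satisfying \eqref{gr}. By Theorem \ref{GM} we may assume \eqref{Mod}.

The profile $U_0$ is an odd increasing diffeomorphism of $\R$, and $U_0(t)^{1+\gamma/2}/t\to\sqrt2\,(1+\gamma/2)$ as $t\to\infty$. Put
$$s:=\frac{2\gamma}{2+\gamma},\qquad\rho:=(U_0')^2,\qquad\kappa:=-\frac{U_0''}{U_0'}=\frac{\gamma}{\sqrt2}\,U_0\,(1+U_0^2)^{-1-\gamma/4}.$$
The weight $\rho$ is even, decreasing in $[0,\infty)$, and comparable to $(1+|t|)^{-s}$. The function $\kappa$ is odd, bounded, Lipschitz and positive in $(0,\infty)$, and $t\kappa(t)\to s/2$ at infinity. The condition $\gamma\ge2$ means that $s\ge1$.

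Write $u=U_0(w)$. Then \eqref{Mod}, \eqref{AC} and \eqref{J} become
$$|\nabla w|\le1,\qquad\triangle w=-\kappa(w)\big(1-|\nabla w|^2\big),\qquad J=\frac12\int\rho(w)\big(1+|\nabla w|^2\big)dx .$$
Given $r_k\to\infty$ and points $x_k$ with $w(x_k)$ bounded, the rescalings
$$w_k(y):=r_k^{-1}\,w(x_k+r_ky)$$
satisfy
\begin{equation}\label{wk}
|\nabla w_k|\le1,\qquad\triangle w_k=-r_k\kappa(r_kw_k)\big(1-|\nabla w_k|^2\big).
\end{equation}
A subsequence converges locally uniformly to a function $w_\infty$ with $w_\infty(0)=0$, which we call a \emph{blow-down}. In $\{w_\infty\ne0\}$ the convergence is in $C^1_{loc}$, and $f=\pm w_\infty$ are smooth solutions there of
\begin{equation}\label{lim}
\triangle f=-\frac{s}{2f}\big(1-|\nabla f|^2\big).
\end{equation}

\begin{prop}[Asymptotic flatness]\label{AF}
If $\gamma\ge2$ and $n\le7$, every blow-down has the form $\nu\cdot y$ with $|\nu|=1$.
\end{prop}

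In particular $\Gamma:=\{w=0\}$ is not empty, and the flatness
$$\omega(r):=\sup_{x\in\Gamma}\ \min_{|\nu|=1}\ \frac1r\sup_{|y|\le r}|w(x+y)-\nu\cdot y|\ \le\ 2$$
tends to $0$ as $r\to\infty$. The next statement uses neither minimality nor the restrictions on $n$ and $\gamma$.

\begin{prop}[Decay of flatness]\label{DF}
If $\omega(r)\to0$ as $r\to\infty$, then $\omega(r)\le Cr^{-1/2}$ for all $r>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $x\in\Gamma$. By the two propositions, the optimal directions at $x$ for the radii $2^j$ and $2^{j+1}$ differ by at most $C2^{-j/2}$. So they converge to a unit vector $\nu$, and
\begin{equation}\label{half}
|w(y)-\nu\cdot(y-x)|\le C(1+|y-x|)^{1/2}\qquad\forall\,y\in\R^n,
\end{equation}
with $C$ independent of $x$. Letting $y\to\infty$ we see that $\nu$ is independent of $x$ as well. We take $\nu=e_n$. Then $y_n$ is the only blow-down with centers $x_k\in\Gamma$.

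Next, $\nabla w(z)\to e_n$ as $\dist(z,\Gamma)\to\infty$. Indeed, let $r_k=\dist(z_k,\Gamma)\to\infty$ be attained at $x_k\in\Gamma$, and let $y_k=(z_k-x_k)/r_k\in\p B_1$. Since $w_k\to y_n$ and $w_k$ has no zeros in $B_1(y_k)$, the points $y_k$ stay away from $\{y_n=0\}$. The $C^1$ convergence gives $\nabla w(z_k)=\nabla w_k(y_k)\to e_n$.

Fix a unit vector $e$ with $c:=e\cdot e_n>0$. Choose $r_0$ so that $\p_ew\ge c/2$ at distance greater than $r_0$ from $\Gamma$. If the segment $[z,z+te]$ lies in this region, then $w(z+te)-w(z)\ge ct/2$. Otherwise both endpoints are within $t+r_0$ of a point of $\Gamma$, and \eqref{half} gives
$$w(z+te)-w(z)\ge ct-C(1+t+r_0)^{1/2}.$$
Lemma \ref{slide} now shows that $w$, and hence $u$, depends only on $x_n$.
\end{proof}

\subsection{Asymptotic flatness}

\begin{proof}[Proof of Proposition \ref{AF}]
The function $w_k$ is a global minimizer of
$$J_k(f,A):=\frac12\int_A\rho_k(f)\big(1+|\nabla f|^2\big)dy,\qquad\rho_k(t):=\frac{r_k\,\rho(r_kt)}{\int_{-r_k}^{r_k}\rho}.$$
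We have $\rho_k(1/r_k)\to\infty$. Since $s\ge1$, for each $\tau>0$
\begin{equation}\label{dirac}
\sup_{|t|\ge\tau}\rho_k(t)\to0,\qquad\int_{-\tau}^\tau\rho_k\,dt\to1 .
\end{equation}
(When $s=1$ this is because $\int_{-r_k}^{r_k}\rho$ grows like $\log r_k$.) Let $\mu_k$ be the measure $J_k(w_k,\cdot)$. Its density dominates $\rho_k(w_k)|\nabla w_k|$, and so also $\rho_k(w_k)|\nabla w_k|^2$.

\smallskip
{\it Step 1: the limit of the energies.} We show that a subsequence of $\mu_k$ converges weakly to a Radon measure $\mu$, and that for every bounded smooth open set $\Omega$ and both choices of sign
\begin{equation}\label{mu}
\mu(\Omega)\le\mathcal H^{n-1}\big(\p\Omega\cap\{\pm w_\infty\le0\}\big).
\end{equation}
Take a Lipschitz function $\ell$ that is positive in $\Omega$, negative outside $\overline\Omega$, equal to the signed distance near $\p\Omega$, and equal to $-2|y|$ for large $|y|$. By \eqref{dirac} and the coarea formula, the measures $J_k(\ell,\cdot)$ converge weakly to the area measure of $\p\Omega$.

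For each $\tau>0$ and all large $k$, the set $A_k=\{w_k<\ell\}$ lies in the compact set $\{w_\infty\le\ell+\tau\}$. We compare $w_k$ with $\max\{w_k,\ell\}$, and let $k\to\infty$ and then $\tau\to0$:
$$\limsup\mu_k(A_k)\le\limsup J_k(\ell,A_k)\le\mathcal H^{n-1}\big(\p\Omega\cap\{w_\infty\le0\}\big).$$
If $K\subset\Omega$ is compact, then $w_k\ge\min_K\ell>0$ in $K\setminus A_k$, so $\mu_k(K\setminus A_k)\to0$ by \eqref{dirac}. Thus the $\mu_k$ are locally bounded, and any weak limit satisfies \eqref{mu} with the plus sign. The other sign follows by considering $-w_k$.

\smallskip
{\it Step 2: the zero set of $w_\infty$ has measure zero.} Let $H_k(t)=\int_0^t\rho_k$ and $\Phi_k(t)=\int_0^tH_k$. By \eqref{dirac}, the $H_k$ are locally bounded and converge to $\frac12\sgn t$ locally uniformly in $\R\setminus\{0\}$. Also $\Phi_k\to\frac12|t|$ locally uniformly. From \eqref{wk} we have $w_k\triangle w_k\le0$, hence
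$$\triangle\Phi_k(w_k)=\rho_k(w_k)|\nabla w_k|^2-|H_k(w_k)\triangle w_k| .$$
Testing with $\zeta\in C_c^\infty$, $\zeta\ge0$, we obtain
\begin{equation}\label{super}
\tfrac12\triangle|w_\infty|\le\mu\quad\mbox{as distributions},\qquad\int\zeta\,|H_k(w_k)\triangle w_k|\,dy\le C(\zeta).
\end{equation}
Fix $\tau>0$ and let $T(t)=\max\{-\tau,\min\{t,\tau\}\}$. The function $H_k$ is odd, increasing, and concave in $[0,\infty)$, and $H_k(\tau)\ge1/4$ for large $k$. So $|T|\le4\tau|H_k|$. Integrating $\zeta\,T(w_k)\triangle w_k$ by parts we find
\begin{align*}
\int_{\{|w_k|<\tau\}}\zeta\big(|\nabla w_k|^2+|w_k\triangle w_k|\big)dy&\le2\int\zeta\,|T(w_k)\triangle w_k|\,dy+\tau\int|\nabla\zeta|\,dy\\
&\le C(\zeta)\,\tau .
\end{align*}
Where $|w_k|\ge1/r_k$, \eqref{wk} gives $|w_k\triangle w_k|\ge c(1-|\nabla w_k|^2)$ with a fixed $c\in(0,1)$. There the integrand on the left is at least $c\,\zeta$. The part of the support of $\zeta$ where $|w_k|<1/r_k$ has measure at most $C/\rho_k(1/r_k)\to0$, by Step 1. Hence $\int_{\{w_\infty=0\}}\zeta\le C(\zeta)\tau$ for all $\tau$, and $|\{w_\infty=0\}|=0$.

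\smallskip
{\it Step 3: $E:=\{w_\infty>0\}$ minimizes the perimeter.} By Step 2, $H_k(w_k)\to\chi_E-\frac12$ in $L^1_{loc}$. So $E$ has locally finite perimeter and $|D\chi_E|\le\mu$. Apply \eqref{mu} to the sets $\{\zeta>t\}$, which are smooth for a.e.\ $t>0$, and integrate in $t$:
\begin{equation}\label{mu2}
\int\zeta\,d\mu\le\min\Big\{\int_E|\nabla\zeta|\,dy,\ \int_{E^c}|\nabla\zeta|\,dy\Big\}\qquad\forall\,\zeta\in C_c^\infty,\ \zeta\ge0 .
\end{equation}
By the product rule, $\zeta\chi_E$ and $\zeta\chi_{E^c}$ then have total variation at most $\int|\nabla\zeta|$. Let $G$ be a bounded set of finite perimeter, and take for $\zeta$ the mollifications of $\chi_G$. Lower semicontinuity gives
$$\Per(G\cap E)\le\Per(G),\qquad\Per(G\setminus E)\le\Per(G).$$
Now let $E'$ have locally finite perimeter and agree with $E$ outside a compact subset of a ball $B$. Use the second inequality with $G=B\setminus(E\cap E')$ and the first with $G=E'\cap B$. The contributions of $\p B$ cancel, and we get
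$$\Per_B(E)\le\Per_B(E\cap E')\le\Per_B(E').$$

\smallskip
{\it Step 4: conclusion.} In dimension $n\le7$, a set that minimizes the perimeter in all balls is, up to a null set, empty, the whole space, or a half-space \cite{Sim,G}. Let $\Pi$ be the boundary hyperplane in the last case, and $\Pi=\emptyset$ otherwise. By \eqref{mu2}, $\mu=0$ outside $\Pi$. By \eqref{super}, $f:=|w_\infty|$ is superharmonic outside $\Pi$. Step 2 and the strong maximum principle show that $f>0$ there, so $f$ solves \eqref{lim} outside $\Pi$.

Let $\overline B_R(z)$ be disjoint from $\Pi$, and let $m>0$ be the largest number such that $f\ge m(R^2-|y-z|^2)$. At a contact point $\triangle f\ge-2nm$, $|\nabla f|\le2mR$ and $f\le mR^2$. Then \eqref{lim} gives $s\le4(n+s)m^2R^2$, and so $f(z)\ge cR$. In other words,
$$f\ge c\,\dist(\cdot,\Pi).$$
It follows that $\Pi\ne\emptyset$ and $0\in\Pi$. After a rotation $E=\{y_n>0\}$, and $w_\infty$ has the sign of $y_n$. In particular $c|y_n|\le f\le|y_n|$.

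Let $m_0=\inf_{\{y_n>0\}}f/y_n\in[c,1]$. Equation \eqref{lim} is invariant under translations and under $f\mapsto f(\lambda\,\cdot)/\lambda$. We use horizontal translations and dilations to move a minimizing sequence to the point $e_n$, and pass to the limit. This gives a solution $\tilde f\ge m_0y_n$ of \eqref{lim} in $\{y_n>0\}$, with equality at $e_n$. At that point
$$0\le\triangle\tilde f=-\frac{s}{2m_0}(1-m_0^2),$$
so $m_0=1$. The lower half-space is treated in the same way, and $w_\infty=y_n$.
\end{proof}

\subsection{Decay of flatness}

\begin{proof}[Proof of Proposition \ref{DF}]
Suppose that $r^{1/2}\omega(r)$ is unbounded. Then the finite numbers $M_k=\sup_{r>0}\min\{r,k\}^{1/2}\omega(r)$ tend to infinity. Choose $r_k$ with $\min\{r_k,k\}^{1/2}\omega(r_k)\ge M_k/2$. Then $r_k\to\infty$, $0<\eps_k:=\omega(r_k)\to0$, and
\begin{equation}\label{scale}
\omega(\lambda r_k)\le2\eps_k\max\{1,\lambda^{-1/2}\}\qquad\forall\,\lambda>0 .
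\end{equation}
By the definition of $\omega$ we can pick $x_k\in\Gamma$, and rotate the rescaling $w_k$, so that
\begin{equation}\label{nonflat}
\frac{\eps_k}2\le\min_{|\nu|=1}\sup_{B_1}|w_k-\nu\cdot y|=\sup_{B_1}|w_k-y_n|\le\eps_k .
\end{equation}
Write $w_k=y_n+\eps_k\phi_k$, $\Gamma_k=\{w_k=0\}$ and $y=(y',y_n)$.

\smallskip
{\it Step 1: compactness.} By \eqref{scale}, for $z\in\Gamma_k$ and $\lambda>0$ there is a unit vector $\nu_k(z,\lambda)$ with
\begin{equation}\label{app}
|w_k(y)-\nu_k(z,\lambda)\cdot(y-z)|\le2\eps_k(\lambda+\sqrt\lambda)\quad\mbox{in }\overline B_\lambda(z).
\end{equation}
Hence $|\nu_k(z,\lambda)-\nu_k(z,\lambda')|\le C\eps_k(1+\lambda^{-1/2})$ for $\lambda\le\lambda'\le2\lambda$. Let $L\ge1$ and $|z|\le L$. Since $B_1\subset B_{2L}(z)$, \eqref{nonflat} gives $|\nu_k(z,2L)-e_n|\le C_L\eps_k$. Summing over dyadic radii,
\begin{equation}\label{tilt}
|\nu_k(z,\lambda)-e_n|\le C_L\,\eps_k\lambda^{-1/2}\qquad\mbox{for }0<\lambda\le2L .
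\end{equation}
Taking $\lambda=|y-z|$ in \eqref{app} we deduce
\begin{equation}\label{hold}
|\phi_k(y)-\phi_k(z)|\le C_L|y-z|^{1/2}\qquad\mbox{for }y\in B_L,\ z\in\Gamma_k\cap B_L .
\end{equation}
As $0\in\Gamma_k$ and $\phi_k(0)=0$, the $\phi_k$ are locally bounded. So $w_k\to y_n$, and $\Gamma_k$ converges locally to $\{y_n=0\}$ in the Hausdorff distance. By \eqref{wk},
$$\triangle\phi_k=r_k\kappa(r_kw_k)\,(\nabla w_k+e_n)\cdot\nabla\phi_k ,$$
and the drift converges to $s\,e_n/y_n$ locally uniformly in $\{y_n\ne0\}$. We use interior estimates away from the hyperplane and \eqref{hold} near it. A subsequence of $\phi_k$ then converges locally uniformly in $\R^n$ to a continuous function $\phi$, with $\phi(0)=0$ and
$$\mathcal L\phi:=\triangle\phi-\frac s{y_n}\,\p_n\phi=0\quad\mbox{in }\{y_n\ne0\}.$$
Since $\p_nw_k\le1$, the function $\phi$ is nonincreasing in $y_n$.

\smallskip
{\it Step 2: $\phi$ does not depend on $y_n$.} For $y_n\ge0$ let
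$$D(y):=\phi(y',-y_n)-\phi(y',y_n)\ge0 .$$
Then $\mathcal LD=0$ in $\{y_n>0\}$. Fix $y$ with $y_n>0$, and take $z_k\in\Gamma_k$ with $z_k\to(y',0)$. Put $\nu_k=\nu_k(z_k,2y_n)$. By \eqref{tilt},
$$1-\nu_k\cdot e_n=\tfrac12|\nu_k-e_n|^2=O(\eps_k^2).$$
Apply \eqref{app} at the two points $(y',\pm y_n)$, subtract, divide by $\eps_k$ and let $k\to\infty$. The result is
$$D(y)\le8\big(y_n+\sqrt{y_n}\big).$$
For $L\ge1$ and $\delta>0$, the function
$$16L\Big(\frac{y_n}L\Big)^{1+s}+\delta\Big(|y'|^2+\frac{2nL}{s}\,y_n\Big)$$
is a strict supersolution for $\mathcal L$ in the strip $\{0<y_n<L\}$. It lies above $D$ on the boundary of the strip and for large $|y'|$, hence in the whole strip. Letting $\delta\to0$ and then $L\to\infty$ we get $D\equiv0$. Being even and monotone in $y_n$, the function $\phi$ is independent of $y_n$.

\smallskip
{\it Step 3: conclusion.} Now $\phi$ is harmonic in $\R^n$. By \eqref{app} and \eqref{tilt} at $z=0$, it is within $4\lambda$ of a linear function in $B_\lambda$, for every $\lambda\ge1$. Interior estimates give $D^2\phi=0$, so $\phi=\xi\cdot y$ with $\xi\perp e_n$. Thus
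$$w_k=(e_n+\eps_k\xi)\cdot y+o(\eps_k)\quad\mbox{in }B_1,\qquad|e_n+\eps_k\xi|=1+O(\eps_k^2),$$
which contradicts \eqref{nonflat}.
\end{proof}

\section{Minimizers with polynomial growth}

We return to the potential \eqref{Wtr} and prove Theorem \ref{Main3}.

\subsection{The plane}

In two dimensions a large constant can be added to $u$ on a given ball at almost no cost in Dirichlet energy. If $u$ grows faster than linearly, this moves the interface to a region where $|\nabla u|$ is large, and the potential energy drops.

\begin{proof}[Proof of Theorem \ref{Main3} part a)]
In case ii) of Proposition \ref{AS} the conclusion follows from Theorem \ref{Main} and Savin's theorem for $|u|\le1$ \cite{S}. It remains to exclude case i). There we may write $p=c_0r^d\cos d\vartheta$ in polar coordinates, with $c_0>0$ and $d\ge2$. Constants below may depend on $u$. Since $\triangle(u-p)$ is bounded, gradient estimates in balls of radius $r^{1-\sigma/2}$ give, for large $r$,
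\begin{equation}\label{C1}
|u-p|\le Cr^{d-\sigma},\qquad|\nabla(u-p)|\le Cr^{d-1-\sigma/2}.
\end{equation}

Fix a large constant $L$, and let $R$ be large. For $r\ge LR$ and $|t|\le R^d$ set
$$I(r,t):=\int_{\p B_r}W(u+t)\,d\mathcal H^1 .$$
On the part of $\p B_r$ where $|u+t|\le1$ we have $|\cos d\vartheta|\le C(r^{-\sigma}+R/r)<1/2$. By \eqref{C1}, $u+t$ is strictly monotone on each of the $2d$ arcs $\{|\cos d\vartheta|\le1/2\}$, and its range on the arc contains $[-1,1]$. Where $|u+t|\le1$, its tangential derivative has modulus $c_0d\,r^{d-1}(1+O(r^{-\sigma/2}+R/r))$. A change of variables gives
\begin{equation}\label{I}
I(r,t)=c_1r^{1-d}\Big(1+O\big(r^{-\sigma/2}+R/r\big)\Big),\qquad c_1:=\frac2{c_0}\int_{-1}^1W\,dt .
\end{equation}
The leading term does not depend on $t$, so
\begin{equation}\label{out}
\int_{LR}^\infty\ \sup_{|t|\le R^d}|I(r,t)-I(r,0)|\,dr\le CR^{2-d}.
\end{equation}

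Next, $u_R(y)=R^{-d}u(Ry)$ converges to $p$ locally uniformly, and in $C^1_{loc}(\R^2\setminus\{0\})$. The gradient of $p$ does not vanish on $\{|p|=1\}$. So a neighborhood of $\{|p|=1\}\cap\overline B_L$ is covered by finitely many fixed squares, in each of which one partial derivative of $u_R$ stays away from zero for large $R$. By Fubini's theorem, the sets $\{|u_R\pm1|<R^{-d}\}\cap B_L$ have area at most $CR^{-d}$. Therefore
\begin{equation}\label{in}
\int_{B_{LR}}W(u\pm R^d)\,dx\le CR^{2-d}.
\end{equation}

Let $\zeta$ be radial, Lipschitz and compactly supported, with $0\le\zeta\le1$ and $\zeta=1$ in $B_{LR}$. Compare $u$ with $u+R^d\zeta$ and with $u-R^d\zeta$, and add the two inequalities. The terms $\nabla u\cdot\nabla\zeta$ cancel, and \eqref{out}, \eqref{in} yield
$$2\int_{B_{LR}}W(u)\,dx\le R^{2d}\int|\nabla\zeta|^2dx+CR^{2-d}.$$
For fixed $R$, a logarithmic cutoff makes $\int|\nabla\zeta|^2$ arbitrarily small. Hence
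$$\int_{B_{LR}}W(u)\,dx\le CR^{2-d}\quad\mbox{for all large }R .$$
Thus $\int_{\R^2}W(u)$ is zero if $d\ge3$, and finite if $d=2$. Both contradict \eqref{I} with $t=0$.
\end{proof}

\begin{rem}\label{plane}
Minimality is needed here. Let $\Phi$ be the fundamental solution of the Laplacian in $\R^2$. For bounded $f$ let $\mathcal Nf(x)=\int k(x,y)f(y)\,dy$, where $k(x,y)$ is $\Phi(x-y)$ minus, when $|y|>1$, its second order Taylor polynomial at $x=0$. Then $\triangle\mathcal Nf=f$ and
$$|\mathcal Nf(x)|\le C\|f\|_{L^\infty}(1+|x|^2)\log(2+|x|).$$
The map $u\mapsto Kx_1x_2+\mathcal N(W'(u))$ is continuous on $C(\R^2)$ for locally uniform convergence, and its range is relatively compact. By the Schauder-Tychonoff theorem it has a fixed point $u$. This is a global solution, and $u=O(|x|^2)$ by Proposition \ref{AS}. For large $K$ we have $u>1$ at $\pm(1,1)$ and $u<-1$ at $\pm(1,-1)$, so neither alternative of Theorem \ref{Main} holds. Hence \eqref{gr} cannot be replaced by $u=O(|x|^2)$ in that theorem for any $n\ge2$.
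\end{rem}

\subsection{Higher dimensions}

For $n\ge3$ there are bounded strictly superharmonic functions, and we use one of them to build global barriers.

\begin{proof}[Proof of Theorem \ref{Main3} part b)]
By Fubini's theorem a global minimizer remains one when variables are added, so we take $n=3$. Let $q=\lambda(x_1^2+x_2^2-2x_3^2)$. Constants below may depend on $\lambda$. For $K\ge0$ set
$$\varphi:=q-(1+|x|^2)^{-1/4}-K,\qquad\mbox{so that}\quad\triangle\varphi\ge\tfrac14(1+|x|^2)^{-5/4}.$$
For large $|x|$, the function $b:=|\nabla\varphi|^{-2}$ is comparable to $|x|^{-2}$ and satisfies $|D^jb|\le C|x|^{-2-j}$ for $j=1,2$. It does not depend on $K$.

Let $G(t)=\int_{-\infty}^tW$. Let $S$ be a smooth convex function with $S=0$ in $(-\infty,-3]$, $S''\ge1$ in $[-2,2]$, and $S''=0$ in $[3,\infty)$. Define
$$v_K:=\varphi+b\,G(\varphi)+Mb^2S(\varphi),$$
where the last two terms are understood to vanish on $\{\varphi<-3\}$.

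\smallskip
{\it Claim:} There are $M$ and $K_0>1$ such that for all $K\ge K_0$
$$\triangle v_K>W'(v_K)\quad\mbox{and}\quad|v_K-(q-K)|\le1\quad\mbox{in }\R^3 .$$

The functions $G$ and $S'$ are nonnegative and bounded, and $S(\varphi)\le C|x|^2$ for large $|x|$. In that region we therefore have, with constants independent of $K$ and $M$,
\begin{align*}
\triangle\big(b\,G(\varphi)\big)&\ge W'(\varphi)-Cb\,\chi_{\{|\varphi|\le1\}}-C|x|^{-4},\\
\triangle\big(b^2S(\varphi)\big)&\ge b\,\chi_{\{|\varphi|\le2\}}-C|x|^{-4}.
\end{align*}
If $|x|\ge R_0(M)$, then $Mb\le1$ and $0\le v_K-\varphi\le C(1+M)|x|^{-2}\le1$. So $W'(v_K)=W'(\varphi)=0$ where $|\varphi|>2$, while $|W'(v_K)-W'(\varphi)|\le Cb$ where $|\varphi|\le2$. Altogether
$$\triangle v_K-W'(v_K)\ge c|x|^{-5/2}-C(1+M)|x|^{-4}+(M-C)\,b\,\chi_{\{|\varphi|\le2\}}.$$
We fix $M\ge C$, and then enlarge $R_0$ so that the right side is positive for $|x|\ge R_0$. Finally we choose $K_0$ so that $\varphi<-3$ in $\overline B_{R_0}$ for $K\ge K_0$. In this ball $v_K=\varphi$ and $\triangle v_K>0=W'(v_K)$. The claim is proved.

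\smallskip
Let $u_R$ minimize $J(\cdot,B_R)$ with boundary values $q$. We have $v_K<u_R$ on $\p B_R$ for all $K\ge K_0$, and in $\overline B_R$ for large $K$. A strict subsolution cannot touch $u_R$ from below at an interior point. Decreasing $K$ continuously, we obtain $u_R\ge v_{K_0}\ge q-K_0-1$.

Since $W$ is even, the same construction with $-q$ in place of $q$ bounds $-u_R$ from below. Thus $|u_R-q|\le C$, with $C$ independent of $R$. Along a sequence $R\to\infty$ the $u_R$ converge in $C^2_{loc}$, and the limit is a global minimizer with $|u-q|\le C$.
\end{proof}

\end{document}
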